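\documentclass[11pt]{article}

\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{A Superquadratic Lower Bound for Incremental Depth-First Search\\ in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cost of maintaining a depth-first search (DFS) forest of a directed graph on $n$ nodes while $m$ edges are inserted one by one. Recomputation takes $O(m^2)$ total time and changes at most $mn$ parent pointers. In undirected graphs and in directed acyclic graphs, $O(n^2)$ changes suffice. Whether one can improve on recomputation in general directed graphs has been a long-standing question.

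We prove that, for every fixed $\epsilon>0$ and all $n\le m\le n^{3/2-\epsilon}$, some sequence of $m$ insertions forces $\Omega(mn)$ changes of parent pointers. This is tight. For $m\ge n^{3/2}$, we force $\Omega(n^{5/2}/\log^4 n)$ changes. The bounds are unconditional, they hold for deletions as well, and they apply to algorithms that know the whole sequence in advance and may choose any DFS forest at every step.

It follows that no algorithm maintains a DFS forest of every directed graph explicitly in $o(m^2)$ total time: for $m=\Theta(n)$, recomputation is optimal up to a constant factor. It also follows that general directed graphs need polynomially more changes than undirected or acyclic ones. Superquadratic lower bounds were previously known for {\em ordered} DFS, where the adjacency lists dictate the forest.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a directed graph on $n$ nodes that starts with no edges and receives $m\ge n$ edge insertions. In the {\em incremental DFS} problem, we must hold a DFS forest of the current graph after each insertion. Any forest that some run of depth-first search can produce is acceptable. An algorithm is {\em explicit} if it stores the parent of every node. Its {\em total recourse} is the number of times that a node changes its parent, summed over all insertions, and its total update time is at least its total recourse. Running the static linear-time algorithm~\cite{Tar72} after every insertion takes $O(m^2)$ total time and has total recourse at most $mn$.

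Let $R(n,m)$ be the largest total recourse that a sequence of $m$ insertions on $n$ nodes can force, even when the forests are chosen with full knowledge of the sequence (see Definition~\ref{def:recourse}). We show that the trivial bound $R(n,m)\le mn$ is tight over a polynomial range of densities.

\begin{theorem}
\label{th:main}
For every fixed $\epsilon>0$ and all $n\le m\le n^{3/2-\epsilon}$, we have $R(n,m)=\Theta(mn)$. Moreover, for all $n\le m\le n(n-1)$,
\[
R(n,m)=\Omega\left(\min\left\{\frac{mn}{\log^2 n},\ \frac{n^{5/2}}{\log^4 n}\right\}\right).
\]
\end{theorem}

\subsection{Perspective}

Depth-first search underlies the classical algorithms for strong components, dominators and loop structure, so a fast dynamic version would be a useful tool. Baswana, Goel and Khan~\cite{BGK18} point out that, twenty years after the first algorithm for acyclic graphs, no incremental algorithm with an $o(m^2)$ worst-case bound was known for general directed graphs. Georgiadis, Italiano and Parotsidis~\cite{GIP18} describe the same problem as elusive, and design their incremental connectivity structures so as to avoid it. Algorithms that do well in practice appear in~\cite{BGK18,YWQ19}. Three earlier results frame our work.

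\smallskip
\noindent{\bf Result (1):} For directed acyclic graphs, Franciosa, Gambosi and Nanni~\cite{FGN97} give an incremental algorithm with $O(mn)$ total time. Their argument also bounds the total recourse by $O(n^2)$, as we recall in Appendix~\ref{app:dag}. Baswana and Choudhary~\cite{BC15} handle deletions in acyclic graphs in $O(mn\log n)$ expected total time.

\smallskip
\noindent{\bf Result (2):} For undirected graphs, Baswana and Khan~\cite{BK14} give an incremental algorithm with $O(n^2)$ total time.

\smallskip
\noindent{\bf Result (3):} The {\em ordered} DFS tree is the unique tree obtained by scanning each adjacency list in a prescribed order. Baswana and Choudhary~\cite{BC15} show that maintaining it explicitly in a directed graph can take $\Omega(n^3)$ total time, under insertions or under deletions. The preprint~\cite{AFIR15} states an $\Omega(mn)$ bound for ordered DFS, and an $\Omega(n^2)$ bound for unordered DFS that applies to a restricted class of algorithms, called coherent.\footnote{That preprint also announces an upper bound for general directed graphs. The later papers~\cite{BGK18,GIP18} treat that question as open. Nothing in our proofs depends on it.}

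\medskip
\noindent{\bf Significance of Theorem~\ref{th:main}.}
Our bound places no restriction on which DFS forest is maintained or on how it is found. Taking $m=\Theta(n)$ shows that explicit algorithms need $\Omega(m^2)$ total time. So the $o(m^2)$ worst-case bound sought in~\cite{BGK18} cannot hold for all directed graphs. The main content of the theorem lies at higher densities, where the bound keeps growing up to $n^{5/2}$, apart from logarithmic factors. By results (1) and (2), neither acyclic nor undirected graphs can force more than $O(n^2)$ changes. Thus directed cycles make the problem polynomially harder. The $O(n^2)$ time of result (2) cannot be extended to directed graphs, and an extension of the $O(mn)$ time of result (1) would be optimal for all $m\le n^{3/2-\epsilon}$.

The theorem is a statement about a fixed sequence of graphs. It therefore applies to randomized algorithms against an oblivious adversary. Reading the sequence backwards gives the same bound for deletions. The proof also covers DFS trees grown from a fixed source, and algorithms that represent the forest by link and cut operations. In Appendix~\ref{app:loop} we extend it to loop nesting forests.

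Two gaps remain. When $m$ is much larger than $n$, we do not determine the optimal update {\em time}; in particular, an $O(mn)$-time algorithm remains possible. When $m$ is much larger than $n^{3/2}$, our bound on the {\em recourse} does not match the upper bound $mn$. We also make no claim about data structures that only answer queries about an implicitly defined forest.

\medskip
\noindent{\bf Our Technique.}
Take a large set of nodes, called leaves, and two {\em gates}, each with an edge to every leaf. The gate that the search reaches first becomes the parent of all the leaves. With both insertions and deletions, it is easy to make two such nodes take turns. A similar alternation gives the $\Omega(n)$ bound per update for fully dynamic undirected graphs in~\cite{BCCK16}. With insertions alone, every old route to a gate remains available, and the search is free to keep using it.

We cannot take this freedom away, but we can limit its effect. We split the leaves among many targets and let the search do as it likes with a few of them. To enter a target, it must walk to the end of a long path. Afterwards it backtracks along that path, and so it must deal with the remaining outgoing edges from the deepest to the shallowest. We use this forced order to build a {\em selector}, which steers the search to the most recently inserted routes after a few targets. A selector of size about $n$ can switch the gates about $n$ times. This gives a quadratic bound, and then the selector is used up.

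To go further we reuse one selector over many {\em epochs}. In each epoch, the inserted edges lead from the selector to a few fresh nodes, called {\em hubs}. An edge into a node on the DFS stack has no effect on the search. So if all the old hubs are on the stack when the search enters the selector, then the selector behaves as if the old edges had been deleted. We arrange this by threading the old hubs into a chain that ends at the selector. A second selector makes the search enter the chain at its beginning. In this way $N$ selector positions and $J$ epochs give about $NJ$ switches, although no node is devoted to a particular pair of a position and an epoch.

There is one difficulty. Each old hub still reaches many leaves, and the search could collect them as it passes along the chain. We therefore place a layer of {\em relays} after each hub. Each relay leads to one small block of leaves and also to the next hub of the chain, so the search can take only one block before it must move on. For this loss to be negligible, each hub needs $\Theta(J)$ relays. The chain then has about $J^2$ nodes, which allows $J$ to be about $\sqrt n$ and explains the exponent $5/2$.

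\section{Our Construction: Proof of Theorem~\ref{th:main}}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:construction} builds the insertion sequence and determines the parents of most leaves in every DFS forest. Section~\ref{sec:total} counts the changes and chooses the parameters.

\subsection{Preliminaries}
\label{sec:prelim}

All graphs are directed and have no self-loops or parallel edges. We write $[a,b]$ for the set of integers from $a$ to $b$. Logarithms are to base two.

During a {\em search}, each node is {\em white}, {\em gray} or {\em black}. Initially all nodes are white. The gray nodes are kept on a stack. The following step is repeated until all nodes are black.
\begin{itemize}
\item If the stack is empty, then an arbitrary white node is {\em discovered}: it turns gray and is pushed on the stack. This node is a root and has no parent.
\item If the top node $v$ has a white out-neighbor, then an arbitrary white out-neighbor of $v$ is discovered, and its parent is $v$.
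\item Otherwise, the top node {\em finishes}: it turns black and is popped.
\end{itemize}
A {\em DFS forest} is the parent function produced by some search. The DFS tree from a fixed source $s$ is the first tree of a search that starts at $s$. The next property is immediate from the rules.

\begin{property}
\label{prop:dfs}
At every moment the gray nodes form a directed path, in which each node is the parent of the next. No black node has a white out-neighbor. A node that has been discovered is never white again.
\end{property}

\begin{definition}
\label{def:recourse}
Consider a sequence of $m$ edge insertions into an empty graph on $n$ nodes, and let $G_l$ be the graph after $l$ insertions. The {\em recourse} of the sequence is the minimum, over all choices of a DFS forest $T_l$ of $G_l$ for each $l\in[0,m]$, of
\[
\sum_{l=1}^m \bigl|\{v : \text{the parent of $v$ differs in $T_{l-1}$ and $T_l$}\}\bigr|.
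\]
We let $R(n,m)$ be the maximum recourse of such a sequence.
\end{definition}

The construction has five integer parameters $k,B,N,J,\lambda$, which are chosen in Section~\ref{sec:total}. They satisfy
\begin{equation}
\label{eq:range}
k\ge 1,\qquad B\ge 2,\qquad 2\le N\le B^k,\qquad 1\le J\le N,\qquad \lambda\ge 1.
\end{equation}
Throughout, we put $c=16k$ and $S=32J$.

\subsection{The construction}
\label{sec:construction}

We build the graph in three steps.
\begin{enumerate}
\item In step I we build the selector, which makes a search use the newest available routes.
\item In step II we build a {\em module}, in which one selector is reused for $J$ epochs. A module works provided that the search enters it at the right node.
\item In step III we combine many modules so that most of them are entered at the right node.
\end{enumerate}

\subsubsection{Step I: Steering the search to the newest routes}

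Let $L=k(B-1)$, and let $\delta_1<\dots<\delta_L$ be the numbers $d\cdot B^\ell$ with $d\in[1,B-1]$ and $\ell\in[0,k-1]$. These are the lengths of the standard base-$B$ skip pointers. A {\em selector} has the following nodes and edges for each $i\in[0,N-1]$.
\begin{itemize}
\item There is a node $a_i$.
\item For each $t\in[1,c]$ there is a path $u_{i,t,1}\to u_{i,t,2}\to\dots\to u_{i,t,L}$, called {\em track} $(i,t)$, and an edge $(a_i,u_{i,t,1})$. The last node $x_{i,t}=u_{i,t,L}$ of the track is its {\em port}.
\item For each $t\in[1,c]$ and $q\in[1,L]$ with $i+\delta_q<N$, there is an edge $(u_{i,t,q},a_{i+\delta_q})$.
\end{itemize}
The nodes $a_i$ and $u_{i,t,q}$ have {\em index} $i$. Indices never decrease along a path in the selector. We call $a_0$ the {\em entry} of the selector.

In the next lemma the ports of index at most $p$ have been connected to $c$ targets. The lemma says that almost all targets are entered from index exactly $p$.

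\begin{lemma}
\label{lm:selector}
Suppose that a graph contains a selector as an induced subgraph. Let $Z_1,\dots,Z_c$ be disjoint sets of nodes outside the selector, let $p\in[0,N-1]$, and let $z_{i,t}\in Z_t$ for $i\in[0,p]$ and $t\in[1,c]$ be nodes, not necessarily distinct. Consider a search in which the following hold just after $a_0$ is discovered.
\begin{enumerate}
\item[(a)] All other nodes of the selector, and all the nodes $z_{i,t}$, are white.
\item[(b)] The edges from the selector to white nodes outside it are exactly the edges $(x_{i,t},z_{i,t})$ with $i\in[0,p]$ and $t\in[1,c]$.
\item[(c)] For each $t$, no edge goes from $Z_t$ to a white node outside $Z_t$.
\end{enumerate}
Then the search discovers a node of every $Z_t$ while $a_0$ is gray. For all but at most $k$ values of $t$, the first node of $Z_t$ discovered in this period is $z_{p,t}$.
\end{lemma}

\begin{proof}
We consider only the period from the discovery of $a_0$ until just after it finishes. By (b) and (c), the part of the stack from $a_0$ upwards is always a path in the selector, possibly followed by an edge $(x_{i,t},z_{i,t})$ with $i\le p$ and a path in $Z_t$. We say that $Z_t$ is {\em opened} when a node of $Z_t$ is first discovered in this period. It is opened {\em at index $i$} if the parent of this node is $x_{i,t}$.

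A track node has only one in-neighbor in the selector. Hence, whenever $u_{i,t,q}$ is gray, so are $a_i$ and $u_{i,t,1},\dots,u_{i,t,q-1}$.

\begin{claim}
\label{cl:black}
If $a_i$ is black for some $i\le p$, then all of $Z_1,\dots,Z_c$ have been opened.
\end{claim}

To see this, fix $t$. As $a_i$ is black, no node of track $(i,t)$ is gray. Applying Property~\ref{prop:dfs} along the track, we find that all its nodes are black, and that $z_{i,t}$ is not white. By (a), the set $Z_t$ has been opened. This proves the claim.

Taking $i=0$ shows that all $c$ sets are opened before $a_0$ finishes. Let $i_1,\dots,i_c$ be the indices at which the openings occur, in chronological order. Define the {\em gaps} $\Delta_r=p-i_r$, and note that $0\le\Delta_r<B^k$.

\begin{claim}
\label{cl:gap}
Let $r<c$. If $\Delta_r=0$, then $\Delta_{r+1}=0$. If $B^\ell\le\Delta_r<B^{\ell+1}$ for an integer $\ell\ge0$, then $\Delta_{r+1}<B^\ell$.
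\end{claim}

Suppose that the $r$-th opening uses the port $x_{i,t}$, where $i=i_r$. At that moment $a_i$ and the whole track $(i,t)$ are gray.

First let $\Delta_r=0$, so that $i=p$. By Claim~\ref{cl:black}, the next opening occurs while $a_p$ is still gray. Its port lies above $a_p$ on the stack and so has index at least $p$. Thus $\Delta_{r+1}=0$.

Now let $B^\ell\le\Delta_r<B^{\ell+1}$. Choose $q$ with $\delta_q=B^\ell\lfloor\Delta_r/B^\ell\rfloor$, and put $i'=i+\delta_q$. Then $0\le p-i'<B^\ell$. The gray node $u=u_{i,t,q}$ has an edge to $a_{i'}$. Consider the later moment at which $u$ finishes. The node $a_{i'}$ is not white then, by Property~\ref{prop:dfs}. It is not gray either, since the selector nodes below $u$ on the stack have index at most $i<i'$. So it is black, and by Claim~\ref{cl:black} all openings have already occurred.

In particular, the $(r+1)$-th opening occurs while $u$ is gray. Its port is on a track other than $(i,t)$, and the stack contains a path in the selector from $u$ to this port. This path leaves track $(i,t)$ by an edge to $a_{i+\delta_{q'}}$ for some $q'\ge q$. Therefore $i_{r+1}\ge i'$, and $\Delta_{r+1}\le p-i'<B^\ell$. This proves Claim~\ref{cl:gap}.

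By induction, Claim~\ref{cl:gap} gives $\Delta_r<B^{k+1-r}$ for $r\in[1,k+1]$. Hence $\Delta_{k+1}=0$, and all later gaps are zero as well. So every opening after the first $k$ occurs at index $p$.
\end{proof}

\subsubsection{Step II: Reusing a selector}

A {\em module} consists of one selector and the following further nodes and edges.

\smallskip
\noindent{\bf Blocks.} For each $t\in[1,c]$ and $\beta\in[1,S]$ there is a {\em block}. It consists of $\lambda$ {\em leaves} and two {\em gates} $g^0_{t,\beta}$ and $g^1_{t,\beta}$. Both gates have an edge to every leaf of the block. The gate $g^b_{t,\beta}$ has {\em type} $b$. The $S$ blocks with the same $t$ form {\em group} $t$.

\smallskip
\noindent{\bf Hubs.} For each {\em epoch} $j\in[0,J-1]$, each $t\in[1,c]$ and each $b\in\{0,1\}$ there is a {\em hub} $h(j,t,b)$. We also number the hubs $h_1,\dots,h_{2cJ}$, so that those of epoch $j$ are $h_{2cj+1},\dots,h_{2c(j+1)}$. It is convenient to write $h_0$ for the entry $a_0$ of the selector.

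\smallskip
\noindent{\bf Relays.} Each hub $h_r=h(j,t,b)$ has $S$ {\em relays} $y_{r,1},\dots,y_{r,S}$ of its own, with edges
\[
h_r\to y_{r,\beta}\to g^b_{t,\beta}\qquad\text{for all }\beta\in[1,S].
\]

The edges described so far are {\em initial edges}. Two more kinds of edges are inserted over time.
\begin{itemize}
\item The {\em chain edges} of a hub $h_r$ are the edges $(y_{r,\beta},h_{r-1})$ for $\beta\in[1,S]$.
\item The {\em port edges} of a pair $(j,i)\in[0,J-1]\times[0,N-1]$ are the edges $(x_{i,t},\,h(j,t,i\bmod 2))$ for $t\in[1,c]$.
\end{itemize}

\begin{definition}
\label{def:state}
A module is in {\em state} $(j,p)$ if its edges are the initial edges, the chain edges of $h_1,\dots,h_{2cj}$, and the port edges of all pairs that are lexicographically at most $(j,p)$. In this state we call $h_1,\dots,h_{2cj}$ the {\em old} hubs.
\end{definition}

In state $(j,p)$, the hubs of epoch $j$ have no chain edges yet. For the rest of this step we fix a search of a graph that contains a module in state $(j,p)$ as an induced subgraph. We say that the search {\em enters the module properly} if the first node of the module that it discovers is $h_{2cj}$, and at that moment no edge goes from the module to a white node outside it.

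\begin{lemma}
\label{lm:chain}
Suppose that the search enters the module properly. Then the following hold just after $a_0$ is discovered.
\begin{enumerate}
\item No old hub is white.
\item All other nodes of the selector are white, and so are the hubs of epoch $j$ and their relays.
\item In each group, all but at most $2j$ blocks are entirely white.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the following statement for $r=2cj,\,2cj-1,\dots,0$. Just after $h_r$ is discovered, the non-white nodes of the module are $h_r,\dots,h_{2cj}$, exactly one relay of each of $h_{r+1},\dots,h_{2cj}$, and possibly some nodes in the blocks to which these relays point.

For $r=2cj$ this holds by assumption. Suppose that it holds for some $r\ge1$. The white out-neighbors of $h_r$ are its $S$ relays, so the next step discovers a relay $y$ of $h_r$. The out-neighbors of $y$ in the module are a gate $g$ and the white node $h_{r-1}$. The search may discover $h_{r-1}$ at once. Otherwise it discovers $g$, discovers and finishes the white leaves of $g$, finishes $g$, and returns to $y$. It must then discover $h_{r-1}$. In both cases the statement holds for $r-1$.

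Now take $r=0$. The first two conclusions follow directly. For the third, note that exactly $2j$ old hubs have relays that point into a given group, and each relay points to one block.
\end{proof}

\begin{lemma}
\label{lm:module}
Suppose that the search enters the module properly. Then at least a $7/8$ fraction of the leaves of the module have a gate of type $p\bmod 2$ as their parent.
\end{lemma}

\begin{proof}
Let $Z_t$ consist of the hubs $h(j,t,0)$ and $h(j,t,1)$, their relays, and all nodes of group $t$. Put $z_{i,t}=h(j,t,i\bmod2)$. We check the hypotheses of Lemma~\ref{lm:selector}. Condition (a) is the second conclusion of Lemma~\ref{lm:chain}. Condition (b) holds because the port edges of earlier epochs lead to old hubs, which are not white. Condition (c) holds because the hubs of epoch $j$ have no chain edges. Edges that leave the module lead to non-white nodes, and so affect neither (b) nor (c).

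Let $b=p\bmod 2$. By Lemma~\ref{lm:selector}, for all but at most $k$ values of $t$, the first node of $Z_t$ discovered after $a_0$ is $h=h(j,t,b)$. Fix such a $t$, and a block $(t,\beta)$ that is entirely white when $a_0$ is discovered. This block and all relays of $h$ are still white when $h$ is discovered.

While $h$ is gray, the search can discover only relays of $h$, gates of type $b$, and leaves. Every node discovered in this period finishes before $h$ does. By Property~\ref{prop:dfs}, the search therefore discovers in this period the relay of $h$ that points to $g^b_{t,\beta}$, the gate $g^b_{t,\beta}$ itself, and every leaf of the block. The other gate of the block stays white throughout the period. So all leaves of the block have parent $g^b_{t,\beta}$.

The leaves not covered by this argument lie in at most $k$ exceptional groups, or in at most $2j$ blocks of each remaining group. They form a fraction of at most $k/c+2J/S=1/8$.
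\end{proof}

\subsubsection{Step III: The insertion sequence}

A {\em unit} consists of $c$ disjoint modules, numbered $1,\dots,c$, and one more selector, which we call {\em outer}. For $j\in[0,J-1]$, the {\em epoch edges} of epoch $j$ lead from the port $x_{j,t}$ of the outer selector to the node $h_{2cj}$ of module $t$, for each $t\in[1,c]$. These ports exist because $J\le N$.

The whole graph consists of $16$ disjoint units and a {\em source} $s$. There is an edge from $s$ to the entry of each outer selector, and an edge to $s$ from every other node. These edges and the edges inside the outer selectors also count as initial edges. Figure~\ref{fig:sequence} gives the order of insertion.

\begin{figure}[htbp]
\centerline{\framebox{
\begin{minipage}{5.6in}
\begin{tabbing}
1. \ \ \= Insert all initial edges. \\
2. \> {\sc For} $j=0,\dots,J-1$: \\
3. \> \ \ \ \ \ \ \= If $j\ge1$, insert the chain edges of the hubs of epoch $j-1$ in every module. \\
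4. \> \> Insert the epoch edges of epoch $j$ in every unit. \\
5. \> \> {\sc For} $p=0,\dots,N-1$: \\
6. \> \> \ \ \ \ \ \ \= Insert the port edges of $(j,p)$ in every module. \\
7. \> \> \> Let $G(j,p)$ denote the current graph.
\end{tabbing}
\end{minipage}}}
\caption{\label{fig:sequence} The insertion sequence. Edges listed on the same line are inserted in any order.}
\end{figure}

In $G(j,p)$, every module is in state $(j,p)$, and the epoch edges present are those of epochs $0,\dots,j$.

\begin{lemma}
\label{lm:majority}
In every DFS forest of $G(j,p)$, at least a $3/4$ fraction of all leaves have a gate of type $p\bmod2$ as their parent.
\end{lemma}

\begin{proof}
Fix a search. Every node other than $s$ has an edge to $s$, so no node finishes before $s$ is discovered. The nodes discovered before $s$ thus form a path that avoids $s$, and such a path lies within one unit. Hence at least $15$ units are entirely white when $s$ is discovered.

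Consider one of these units, and let $a_0$ be the entry of its outer selector. The only edge entering the unit is $(s,a_0)$. No new root is chosen while $s$ is gray, and $s$ cannot finish while $a_0$ is white. So $a_0$ is the first node of the unit to be discovered. All edges leaving the unit lead to $s$, which is no longer white.

We apply Lemma~\ref{lm:selector} to the outer selector, with $j$ in the role of $p$. We let $Z_t$ be module $t$, and let $z_{i,t}$ be its node $h_{2ci}$. Conditions (a)--(c) hold, because the rest of the unit is white and every edge leaving a module leads to $s$. Thus, in all but at most $k$ modules of the unit, the first node discovered is $h_{2cj}$. The search enters these modules properly, and Lemma~\ref{lm:module} applies to them.

Altogether, the fraction of leaves whose parent is not a gate of type $p\bmod 2$ is at most $1/16+k/c+1/8=1/4$.
\end{proof}

Let $\Lambda$ denote the total number of leaves.

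\begin{corollary}
\label{cor:flips}
The insertion sequence in Figure~\ref{fig:sequence} has recourse at least $JN\Lambda/4$.
\end{corollary}

\begin{proof}
Take $j\in[0,J-1]$ and $p\in[0,N-2]$, and any DFS forests of $G(j,p)$ and $G(j,p+1)$. By Lemma~\ref{lm:majority}, at least $\Lambda/2$ leaves have parents of different types in these two forests. Each of these leaves changes its parent at some insertion between the two graphs. The $J(N-1)\ge JN/2$ choices of $(j,p)$ give disjoint intervals of insertions, and the corollary follows.
\end{proof}

\noindent{\bf Remark.} Every leaf is reachable from $s$ in $G(0,0)$, and hence in every $G(j,p)$. So the corollary also holds for DFS trees grown from $s$. Moreover, the graph has no edge from a leaf to a gate. Each change counted above therefore removes an edge from the forest even if directions are ignored, and so the corollary also bounds the number of cut operations on a dynamic tree that represents the forest.

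\subsection{Bounding the Total Recourse}
\label{sec:total}

We first count the nodes and edges.

\begin{lemma}
\label{lm:size}
The construction has $2^{17}k^2J$ blocks, and at most $2^{20}(k^3BN+k^2J^2)$ nodes that are not leaves. If it has $\nu$ nodes in total, then at most $4\nu+2^{12}k^2JN$ edges are inserted.
\end{lemma}

\begin{proof}
There are $16c=256k$ modules, each with $cS=512kJ$ blocks. A selector has $N(1+cL)\le16k^2BN$ nodes, and there are $256k+16\le272k$ selectors. The gates, hubs and relays of one module number $2cS+2cJ(1+S)\le2080kJ^2$. Including $s$, the number of nodes that are not leaves is at most
\[
1+272k\cdot16k^2BN+256k\cdot2080kJ^2\le2^{20}(k^3BN+k^2J^2).
\]

Each module receives $cJN$ port edges, which gives $2^{12}k^2JN$ in total. We charge each remaining edge to one of its endpoints. An edge is charged to its head if its head is not $s$ and its tail is $s$, a node $a_i$, a hub or a gate. Every other edge is charged to its tail. A track node or a relay is charged at most three times as a tail and once as a head. Any other node is charged at most once as a tail and twice as a head. So there are at most $4\nu$ such edges.
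\end{proof}

\begin{lemma}
\label{lm:tradeoff}
For all sufficiently large $n$, all $m\in[n,n(n-1)]$ and all integers $k$ with $3\le k\le\log n$,
\[
R(n,m)=\Omega\left(\min\left\{\frac{mn}{k^2},\ \frac{n^{5/2-1/k}}{k^4}\right\}\right),
\]
where the hidden constant is absolute.
\end{lemma}

\begin{proof}
Put $\gamma=2^{-26}$, and choose
\[
B=\lceil n^{1/k}\rceil,\qquad
N=\left\lfloor\frac{\gamma n}{k^3B}\right\rfloor,\qquad
J=\left\lfloor\min\left\{\frac{m}{2^{13}k^2N},\ \frac{\sqrt{\gamma n}}{k}\right\}\right\rfloor .
\]
We have $2\le B\le2n^{1/3}$ and $N\le n\le B^k$. For large $n$ we also have $N\ge\sqrt n\ge J$. Both terms in the minimum are at least $1$: the first because $m\ge n$, and the second because $k\le\log n$ and $n$ is large. So these parameters satisfy~(\ref{eq:range}).

By Lemma~\ref{lm:size}, there are at most $2^{20}\cdot2\gamma n=n/32$ nodes that are not leaves, and at most $2^{17}\gamma n=n/512$ blocks. Let $\lambda$ be the largest integer for which $\Lambda\le n/16$. Then $\lambda\ge32$ and $\Lambda\ge n/32$. The construction has $\nu\le n/8$ nodes, and it inserts at most
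\[
4\nu+2^{12}k^2JN\le n/2+m/2\le m
\]
edges. We add isolated nodes to reach exactly $n$ nodes. They form trees of their own and do not affect the rest of any search. At the end of the sequence we append arbitrary insertions to reach exactly $m$ edges, which cannot decrease the recourse.

Corollary~\ref{cor:flips} now gives $R(n,m)\ge nJN/128$. Since $\lfloor x\rfloor\ge x/2$ for $x\ge1$, and since $B\le2n^{1/k}$, we have
\[
JN\ \ge\ \frac12\min\left\{\frac{m}{2^{13}k^2},\ \frac{N\sqrt{\gamma n}}{k}\right\}
\ =\ \Omega\left(\min\left\{\frac{m}{k^2},\ \frac{n^{3/2-1/k}}{k^4}\right\}\right).\qedhere
\]
\end{proof}

It remains to choose $k$. If $m\le n^{3/2-\epsilon}$, we take the constant $k=\max\{3,\lceil1/\epsilon\rceil\}$. Then $n^{5/2-1/k}\ge mn$, and Lemma~\ref{lm:tradeoff} gives $R(n,m)=\Omega(mn/k^4)$. The matching upper bound holds because one insertion changes at most $n$ parents. For arbitrary $m$, we take $k=\lfloor\log n\rfloor$. Then $n^{1/k}\le4$, and Lemma~\ref{lm:tradeoff} gives the second bound. Theorem~\ref{th:main} follows.

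\appendix

\section{Acyclic Graphs and Loop Nesting Forests}

Section~\ref{app:dag} proves the upper bound for acyclic graphs with which we compared Theorem~\ref{th:main}. Section~\ref{app:loop} carries the lower bound over to loop nesting forests.

\subsection{Acyclic graphs have quadratic recourse}
\label{app:dag}

The update rule and the charging argument below are those of Franciosa, Gambosi and Nanni~\cite{FGN97}. We restate them in terms of recourse.

\begin{lemma}
An insertion sequence whose final graph is acyclic has recourse at most $\binom n2$.
\end{lemma}

\begin{proof}
We maintain a search of the current graph. Suppose that $(x,y)$ is inserted, and consider the moment just before $x$ finishes in the old search. If $y$ is not white then, the old search remains valid. Otherwise, let $M$ be the set of nodes reachable from $y$ by paths of nodes that are white at this moment. We let the search discover $y$ and run until $y$ finishes, which discovers exactly $M$. We then replay the rest of the old search, omitting the steps that discover or finish nodes of $M$.

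The replay is valid. A node outside $M$ that is still white has no in-neighbor in $M$, so its old parent, if any, lies outside $M$. Each finishing step remains legal, because the set of white nodes has only become smaller. Thus only nodes of $M$ change their parents.

No node $z\in M$ was reachable from $x$ before the insertion. Indeed, just after $x$ finishes in the old search, $x$ is black and $z$ is white. By Property~\ref{prop:dfs}, a path from $x$ to $z$ would contain a gray node. That node is a proper ancestor of $x$, so the graph would have a cycle. We can therefore charge the change at $z$ to the newly reachable pair $(x,z)$. An acyclic graph has at most $\binom n2$ such pairs.
\end{proof}

\subsection{Loop nesting forests}
\label{app:loop}

Fix a DFS tree grown from a source $s$, and ignore the nodes that $s$ cannot reach. The {\em header} of a node $v$ is the nearest proper ancestor $u$ of $v$, if any, such that some path from $v$ to $u$ stays within the subtree of $u$. The headers are the parent pointers of a {\em loop nesting forest}~\cite{Tar76}. The difficulty of maintaining such a forest under insertions is discussed in~\cite{GIP18}, and the special case of reducible graphs is studied in~\cite{MK26}.

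\begin{corollary}
The bounds of Theorem~\ref{th:main} also hold for the total number of header changes in a loop nesting forest, however the underlying DFS trees are chosen.
\end{corollary}

\begin{proof}
We change the edges inside each block. Its leaves $v_1,\dots,v_\lambda$ now form a path with edges in both directions. The gate of type $0$ has an edge to $v_1$ and to no other leaf, and the gate of type $1$ has an edge to $v_\lambda$ and to no other leaf. The edges to $s$ remain. Recall that $\lambda\ge32$. In the count of Lemma~\ref{lm:size}, each leaf is now charged at most three times as a tail and once as a head, so that lemma still holds.

The proofs of Lemmas~\ref{lm:chain}, \ref{lm:module} and~\ref{lm:majority} use only two facts about a block, once $s$ has been discovered. While a gate is gray, the search can discover only leaves of its block. If these leaves were all white, then it discovers all of them. Both facts remain true. Hence, in every search of $G(j,p)$, at least $3/4$ of the blocks have all their leaves discovered below the gate of type $p\bmod2$.

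Suppose that the leaves of a block are discovered below the gate of type $0$. Then the header of $v_i$ is $v_{i-1}$ for $i\ge2$, and the header of $v_1$ is not a leaf. For type $1$, the header of $v_i$ is $v_{i+1}$ for $i<\lambda$, and the header of $v_\lambda$ is not a leaf. So every leaf of the block has different headers in the two cases. Corollary~\ref{cor:flips} and the calculation in Section~\ref{sec:total} now apply with headers in place of parents.
\end{proof}

\end{document}
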